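\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{The unavoidable singularities of wave front eversions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine in every dimension the least corank of the singularities with which a round wave front $S^n\subset\bR^{n+1}$ can be turned inside out by a Legendrian isotopy. For odd $n$, cuspidal edges and swallowtails suffice. For even $n$, corank two is necessary and sufficient, and a generic eversion has at least $2n$ distinguished umbilic points.
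\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Overview}
A round wave front moving inwards collapses to a point and reappears with the opposite co-orientation. Any Legendrian isotopy with the same initial and final fronts is called an \emph{eversion}. This paper decides in which dimensions an eversion can avoid \emph{umbilic points}, that is, points where the differential of the front has corank at least two.

\begin{theorem}\label{main}
Consider the round front $S^n\subset\bR^{n+1}$.
\begin{enumerate}
\item[(a)] If $n$ is odd, some eversion has only singular points of types $A_2$ (cuspidal edges) and $A_3$ (swallowtails).
\item[(b)] If $n$ is even, every eversion has an umbilic point, and some eversion has corank at most two everywhere.
\item[(c)] No eversion has only singular points of type $A_2$.
\end{enumerate}
\end{theorem}

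The question belongs to Arnold's programme \cite{A96} of extending theorems about the equidistants of convex hypersurfaces to arbitrary Legendrian isotopies. In the plane, the four vertex theorem led him to conjecture that every eversion passes through a front with at least four cusps. This was proved by Chekanov and Pushkar \cite{CP05}.

In higher dimensions, the equidistants of a strictly convex hypersurface have an umbilic point whenever two principal curvatures coincide. Everywhere distinct principal curvatures parallelize the sphere, so for equidistants umbilic points are forced unless $n=1,3,7$ \cite{BM58}. Theorem \ref{main} shows that this conclusion survives for general eversions in all even dimensions and in no odd dimension. To our knowledge the question was open beyond these classical cases.

Part (b) depends on contact rigidity. Smale's eversion of $S^2$ \cite{S59} lifts to a path of Legendrian \emph{immersions} whose fronts have no singular points at all.

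\subsection{Fronts and eversions}
Let $Y=\bR^{n+1}\times S^n$, with coordinates $(q,\nu)$, contact form $\alpha=\langle\nu,dq\rangle$ and contact structure $\xi=\ker\alpha$. Let $\cF\subset\xi$ be the Lagrangian distribution tangent to the fibres of $(q,\nu)\mapsto q$. Throughout, $L$ is a closed connected $n$-manifold and $Z=L\times[0,1]$. A Legendrian isotopy is a smooth path of Legendrian embeddings $f_t:L\to Y$.

The \emph{front} of $f=(q,\nu)$ is the map $q$, and its \emph{corank} at a point is $\dim\ker dq$. Near a point of corank one, suitable coordinates put the front in the form $(y,\sigma)\mapsto(y,g(y,\sigma))$, where $g$ takes values in $\bR^2$. The point has \emph{type $A_k$} if $\sigma\mapsto g(0,\sigma)$ vanishes to order exactly $k$. The number $k$ is the dimension of the local algebra of $q$, so it does not depend on the coordinates. Births and deaths of swallowtails in a family count as $A_3$ points.

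\begin{definition}
The \emph{standard eversion} is the Legendrian isotopy $x\mapsto((1-2t)x,x)$, where $x\in S^n$ and $t\in[0,1]$. An \emph{eversion} is a Legendrian isotopy of $S^n$ with the same images as the standard one at $t=0$ and $t=1$.
\end{definition}

\subsection{Main results}
Theorem \ref{main} follows from two more precise statements. A Legendrian isotopy whose first and last fronts are immersed has a homotopy invariant, its \emph{Maslov loop}, which records the motion of $\cF$ relative to the tangent planes. A nowhere vanishing vector field $v$ on $L$ determines a loop $\rho_v$, the \emph{half-turn} in the direction $v$. Both are defined in Section \ref{loops}.

\begin{theorem}\label{flex}
Let $f_t:L\to Y$ be a Legendrian isotopy whose first and last fronts are immersed. Suppose that its Maslov loop is $\rho_v^k$ for some $v$ and some $k\in\bZ$. Then $f_t$ is homotopic, through Legendrian isotopies with the same ends, to one whose singular points all have type $A_2$ or $A_3$.
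\end{theorem}

Next fix a unit vector $w_0\in\bR^{n+1}$. Call an umbilic point $(x,t)\in Z$ \emph{distinguished} if $w_0$ is orthogonal to the image of $dq_t$ at $x$. This is a condition of codimension $n+1$. We call such a point \emph{nondegenerate} if the condition is met transversely, in the sense of Section \ref{counting}.

\begin{theorem}\label{rigid}
Let $n$ be even. For every $w_0$, every eversion of $S^n$ has a distinguished umbilic point. If all such points are nondegenerate, there are at least $2n$ of them.
\end{theorem}

For $n=2$ every umbilic point is distinguished. Thus a generic eversion in $\bR^3$ has at least four umbilic points, as do the equidistants of a triaxial ellipsoid.

\subsection{Idea of the proof}
The standard eversion performs a half-turn in all $n$ tangent directions at once. On an odd-dimensional sphere this is homotopic to $n$ successive half-turns in the Hopf direction. We realize these by nested zig-zags along a hypersurface $K$ separating the two ends of $Z$. Beyond $K$ no homotopical obstruction remains, and an $h$-principle simplifies the remaining singularities.

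For even $n$, generating families show that every eversion has the same Maslov index as the standard one. We then follow the Maslov potential along a curve in $Z$ on which it can jump only at distinguished umbilic points. The sum of the jumps is $\pm n\chi(S^n)$.

\subsection{Earlier work}
Eliashberg's surgery of singularities was adapted to fronts by Entov \cite{E99}. Ferrand and Pushkar \cite{FP06} showed, using generating families, that Legendrian embeddedness can force singularities of fronts. Kazarian \cite{K96} expressed the number of umbilic points of a three-dimensional pseudo-optical Lagrangian map as a characteristic number. His result is the closest antecedent of the count in Theorem \ref{rigid}.

We use two $h$-principles: Theorem \ref{AG} below, due to \'Alvarez-Gavela \cite{AG18}, and Theorem \ref{EM}, due to Eliashberg and Mishachev \cite{EM09}. The first does not apply directly to an eversion, whose Maslov loop is nontrivial. The device of creating cancelling singularities, keeping half of them and simplifying the rest comes from \cite[\S6.3]{AG18}.

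\subsection{Outline of the paper}
Section \ref{loops} computes the Maslov loop of the standard eversion. Section \ref{zigzags} constructs the zig-zags. Odd and even dimensions are treated in Sections \ref{odd} and \ref{even}. Section \ref{collapse} compares eversions with Lagrangian deformations of the collapse.

\section{Maslov loops}\label{loops}

\subsection{The definition}
A \emph{framing} of a Legendrian embedding $f$ is a symplectic bundle isomorphism $TL\oplus T^*L\to(f^*\xi,d\alpha)$ which extends $df$. Framings correspond to Lagrangian complements of $df(TL)$, so they form a contractible space. A framing pulls $\cF$ back to a field $F$ of Lagrangian planes in $TL\oplus T^*L$, and $F\cap TL=\ker dq$. Where the front is immersed we may take $\cF$ as the complement, and then $F=T^*L$.

The Lagrangian planes transverse to $TL$ form an affine space. Hence a path of fields whose ends are transverse to $TL$ closes up, uniquely up to homotopy, to a loop of fields based at $T^*L$. For the path $F_t$ of a Legendrian isotopy with immersed first and last fronts, the homotopy class of this loop is the \emph{Maslov loop}. It does not depend on the framings. We use the same convention for paths of fields defined over a subset of $Z$, with $TL\oplus T^*L$ pulled back from $L$.

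\subsection{Half-turns}
For a nowhere vanishing vector field $v$ and $a\in\bR$, set
\[
\Lambda_v(a)=\{(\lambda v,p)\in TL\oplus T^*L:\ \lambda\in\bR,\ p(v)=a\lambda\}.
\]
This Lagrangian plane is transverse to $TL$ unless $a=0$, and it tends to $T^*L$ as $a\to\pm\infty$. The \emph{half-turn} $\rho_v$ is the loop obtained as $a$ runs from $+\infty$ to $-\infty$.

Choose a metric with $|v|=1$ and identify $TL\oplus T^*L$ with $TL\otimes\bC$. Let $\Pi_v$ be the orthogonal projection onto the span of $v$. After reparametrization,
\[
\rho_v(\tau)=e^{-i\pi\tau\Pi_v}(iTL),\qquad \tau\in[0,1].
\]

\subsection{The standard eversion}
The plane $\xi_{(q,\nu)}$ consists of the pairs $(\delta q,\delta\nu)$ of vectors in $\nu^\perp$. We identify it with $\nu^\perp\otimes\bC$ by
\begin{equation}\label{ident}
(\delta q,\delta\nu)\mapsto\delta\nu+i\,\delta q .
\end{equation}
Then $\cF=\nu^\perp$, and the tangent planes of the standard eversion are $(1+ir)\nu^\perp$ with $r=1-2t$. Relative to these planes, $\cF$ rotates by a scalar and crosses them once. So the Maslov loop is $\gamma^{-1}$, where
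\[
\gamma(\tau)=e^{-i\pi\tau}(iTS^n).
\]

\begin{lemma}\label{hopf}
Let $n$ be odd and let $v$ be the unit Hopf vector field on $S^n$. Then $\gamma$ is homotopic to $\rho_v^{\,n}$.
\end{lemma}

\begin{proof}
For $n=1$ the loops coincide, so let $n\geq3$. The bundle $H=v^\perp$ has an orthogonal complex structure $J$. Extend it by $Jv=0$ and then complex linearly. Put $\Pi_H=1-\Pi_v$ and define unitary automorphisms of $TS^n\otimes\bC$ by
\[
a(\tau)=\exp\big(-\pi\tau(i\Pi_H+J)\big),\qquad b(\tau)=\exp\big(-i\pi\tau(n-1)\Pi_v\big).
\]
Both are loops based at the identity, because $J$ has eigenvalues $\pm i$ on $H\otimes\bC$ and $n-1$ is even. The operator $e^{-\pi\tau J}$ is real and commutes with $\Pi_v$. Therefore
\[
a(\tau)\rho_v(\tau)=\gamma(\tau),\qquad b(\tau)\rho_v(\tau)=e^{-i\pi\tau n\Pi_v}(iTS^n),
\]
and the second loop is $\rho_v^{\,n}$.

It remains to show that $a$ and $b$ are homotopic. They have the same determinant. The bundle $TS^n\otimes\bC$ is stably trivial and lies in the stable range, so it is trivial. Thus $ab^{-1}$ defines a map $S^n\to\Omega SU(n)$. The target is connected, and $\pi_{n+1}SU(n)=0$ by Bott periodicity \cite{B59}, since $n+1$ is even and less than $2n$. So this map is null-homotopic.
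\end{proof}

\section{Nested zig-zags}\label{zigzags}

Fix a nowhere vanishing vector field $v$ on $L$, with flow $\varphi^\sigma$. We also regard $v$ as a vector field on $Z$ tangent to the slices $L\times\{t\}$.

\subsection{A separating hypersurface}
We need the following case of the folding theorem in \cite[\S3]{EM09}.

\begin{theorem}[Eliashberg--Mishachev]\label{EM}
Let a closed hypersurface lie in a manifold with a one-dimensional foliation. Suppose that its tangent hyperplanes can be deformed, over the hypersurface, to hyperplanes transverse to the foliation. Then the hypersurface is isotopic to one whose tangencies with the foliation are all folds.
\end{theorem}

Apply this to $L\times\{1/4\}\subset L\times(0,1/2)$ and the orbits of $v$, using the hyperplanes
\[
\ker\big(\cos(\pi s/2)\,dt+\sin(\pi s/2)\langle v,\cdot\rangle\big),\qquad s\in[0,1].
\]
We obtain a closed hypersurface $K\subset L\times(0,1/2)$ separating the ends of $Z$. Let $d$ be a defining function for $K$ on a tubular neighborhood. The fold condition says that $vd$ and $v^2d$ have no common zero near $K$. In particular, each orbit meets $K$ at a discrete set of times.

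\begin{lemma}\label{function}
For every neighborhood $U$ of $K$ and every $\varepsilon>0$ there is a function $h\in C^\infty_c(U)$ such that $u=1+v^2h$ and $h$ satisfy the following properties.
\begin{itemize}
\item $|vh|<\varepsilon$.
\item $u=-1$ on $K$.
\item $u$, $vu$ and $v^2u$ have no common zero.
\end{itemize}
\end{lemma}

\begin{proof}
Each point of $K$ is the center of a compact flow box $D_j\times[-a_j,a_j]\subset U$, with coordinates $(y,\sigma)$ and $v=\partial_\sigma$, such that $K$ misses $D_j\times[a_j/2,a_j]$. Choose finitely many of these boxes, together with functions $\chi_j$ supported in $\operatorname{int}D_j\times(-a_j/2,a_j/2)$ whose sum is $1$ near $K$. Let $\kappa_j(\sigma)$ equal $1$ for $\sigma\leq a_j/2$ and vanish near $a_j$.

Choose $b:\bR\to[0,2]$ supported in $[-1,1]$, with $b(0)=2$, $b^{-1}(1)=\{\pm1/2\}$ and $b'(\pm1/2)\neq0$. For small $\delta>0$ let $\beta=b(d/\delta)$, extended by zero, and set
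\[
H_j(y,\sigma)=\int_{-a_j}^{\sigma}(\sigma-\sigma')(\chi_j\beta)(y,\sigma')\,d\sigma',\qquad h=-\sum_j\kappa_jH_j .
\]
Then $v^2h=-\beta+r$, where $r=-\sum_j(2\kappa_j'\,\partial_\sigma H_j+\kappa_j''H_j)$. The support of $r$ lies in a compact set which misses $K$ and does not depend on $\delta$.

Each segment $\{y\}\times[-a_j,a_j]$ meets $K$ in a finite set. By compactness, the length of its intersection with $\operatorname{supp}\beta$ tends to zero with $\delta$, uniformly in $y$. Hence $H_j$, $\partial_\sigma H_j$, $vh$ and $r$ tend uniformly to zero.

For small $\delta$ we therefore have $u=1-\beta$ near $\operatorname{supp}\beta$ and $u>0$ off $\operatorname{supp}\beta$. So $u=-1$ on $K$, and the zero set of $u$ is $\{d=\pm\delta/2\}$. Near this set, $u$ is a nonvanishing multiple of $d\mp\delta/2$. The last property now follows from the fold condition.
\end{proof}

\subsection{The local model}
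On $J^1L$, with contact form $dz-p\,dx$, put $\mu=p(v)$. For a function $h$ on $L$ and a constant $c\neq0$, define
\begin{align*}
T_h(x,p,z)&=(x,\,p+dh,\,z+h),\\
S(x,p,z)&=\big(\varphi^\mu(x),\ p\circ(d_x\varphi^\mu)^{-1},\ z+\mu^2/2\big),\\
D_c(x,p,z)&=(x,\,cp,\,cz).
\end{align*}
In $d_x\varphi^\mu$ the time $\mu$ is held fixed. The map $S$ preserves $\mu$, so it is invertible, and it pulls $p\,dx$ back to $p\,dx+\mu\,d\mu$. Thus all three maps are contactomorphisms.

Let $g_{h,c}$ be the restriction of $D_cST_h$ to the zero section. It is a Legendrian embedding and agrees with the zero section off $\operatorname{supp}h$. Its front in $L\times\bR$ is
\[
x\mapsto\Big(\varphi^{vh(x)}(x),\ c\big(h+\tfrac12(vh)^2\big)(x)\Big).
\]
In flow coordinates this reads $(y,\sigma)\mapsto\big(y,\ \sigma+h_\sigma,\ c(h+h_\sigma^2/2)\big)$. Its $\sigma$-derivative is $u\cdot(0,1,ch_\sigma)$, where $u=1+v^2h$. So the front is singular exactly where $u=0$, and a zero of $u$ of order $k-1$ along $v$ is a point of type $A_k$.

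We also need the pullback of the vertical distribution. The $L$-component of $D_cST_h$ is $\varphi^{p(v)+vh(x)}(x)$. Along the zero section, its differential kills $(X,p)\in TL\oplus T^*L$ exactly when
\[
X+\big(p(v)+X(vh)\big)v=0 .
\]
This means that $X=\lambda v$ and $p(v)=-u\lambda$. The map $D_cST_h$ multiplies the contact form by $c$. After rescaling $T^*L$ to obtain a framing, we find
\begin{equation}\label{plane}
F=\Lambda_v(-cu).
\end{equation}

\subsection{Inserting the model}

\begin{proposition}\label{spiral}
Let $f_t$ be a Legendrian isotopy whose fronts are immersed on a neighborhood $U\subset Z$ of $K$, and let $k\in\bZ$. There is a homotopy $f^s_t$ of Legendrian isotopies, with $f^0_t=f_t$ and supported in $U$, with the following properties.
\begin{itemize}
\item The fronts of $f^1_t$ are immersed along $K$, and their singular points in $U$ have type $A_2$ or $A_3$.
\item The path of fields $s\mapsto F^s|_K$ represents the pullback of $\rho_v^k$ to $K$.
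\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat $k=\pm1$. We can then repeat the construction in a smaller neighborhood of $K$ on which the new fronts are immersed.

Write $f_t=(q_t,\nu_t)$ and choose neighborhoods $K\subset U''\Subset U'\Subset U$. For $(x,t)\in\overline{U'}$ and small $z$, the map
\[
\Psi_t(x,z)=q_t(x)+z\,\nu_t(x)
\]
is a local diffeomorphism. Its action on co-oriented hyperplanes defines a contact map $\widehat\Psi_t$ from a neighborhood of the corresponding part of the zero section of $J^1L$ to $Y$. This map sends fibres to fibres, has positive conformal factor, and restricts to $f_t$ on the zero section.

The map $(x,t)\mapsto(f_t(x),t)$ is an embedding. Hence there is $\eta>0$ such that, on the set where $(x,t)\in U'$ and $|p|,|z|<\eta$, each $\widehat\Psi_t$ is injective and meets $f_t(L)$ only along the zero section.

Choose $\varepsilon$ so that the flow of $v$ keeps $U''$ inside $U'$ for times $|\sigma|\leq\varepsilon$. Take $h\in C_c^\infty(U'')$ from Lemma \ref{function} and write $h_t=h(\cdot,t)$. Then choose $c\neq0$ so small that $g_{sh_t,c}$ lies in $\{|p|,|z|<\eta\}$ for all $s,t\in[0,1]$. Define
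\[
f^s_t=\widehat\Psi_t\circ g_{sh_t,c}\ \text{ on }U'',\qquad f^s_t=f_t\ \text{ elsewhere}.
\]
These are Legendrian embeddings by the choice of $\eta$. The first property follows from Lemma \ref{function} and the description of the model front.

On $K$ we have $1+s\,v^2h=1-2s$. By \eqref{plane}, $F^s|_K=\Lambda_v(a_s)$, where $a_s$ is a positive multiple of $-c(1-2s)$. This path represents $\rho_v$ if $c<0$ and $\rho_v^{-1}$ if $c>0$. Both signs of $c$ are available.
\end{proof}

\section{Eversions in odd dimensions}\label{odd}

\subsection{The relative $h$-principle}
The next statement is the one-parameter relative case of the simplification theorem in \cite[\S6.2]{AG18}. It is applied there in this relative form in \S6.5.

\begin{theorem}[\'Alvarez-Gavela]\label{AG}
Let $f_t$ be a Legendrian isotopy and let $A\subset Z$ be a closed set containing $\partial Z$. Suppose that the tangent planes $df_t(TL)$ can be deformed through Lagrangian planes of $f_t^*\xi$, relative to a neighborhood of $A$, to planes transverse to $\cF$ outside $A$. Then $f_t$ can be deformed through Legendrian isotopies, relative to a neighborhood of $A$, so that its singularities outside $A$ form fibered regularized wrinkles. In particular, they have type $A_2$ or $A_3$.
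\end{theorem}

To check the hypothesis one may deform the field $F$ instead. Given such a deformation $F_s$, choose unitary automorphisms $\Phi_s$ of $TL\oplus T^*L$ with $\Phi_0=\mathrm{id}$ and $\Phi_sF_0=F_s$, equal to the identity near $A$. The planes $\Phi_s^{-1}(TL)$ give the required deformation.

\subsection{Completing the isotopy}

\begin{proof}[Proof of Theorem \ref{flex}]
Reparametrize so that $f_t$ is constant for $t\leq1/2$ and for $t$ near $1$. Apply Proposition \ref{spiral} inside $L\times(0,1/2)$. Choose framings so that the resulting fields $F^s(x,t)$ are independent of $s$ for $t\geq1/2$, and equal $T^*L$ in the following places: for $s=0$ and $t\leq1/2$; for $t$ near $1$; and for $s=1$ near $K$.

Let $Z_+\subset Z$ be the compact region between $K$ and $L\times\{1\}$. Deform $F^1|_{Z_+}$ in two stages. First use $F^s$, with $s$ decreasing from $1$ to $0$. Then use
\[
(x,t)\mapsto F^0\big(x,\max(t,s')\big),\qquad s'\in[1/2,1].
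\]
This deformation ends at the constant field $T^*L$ and is stationary near $L\times\{1\}$. Over $K$, the first stage traces $\rho_v^{-k}$ and the second traces the Maslov loop of $f_t$, both pulled back from $L$. By hypothesis their product is null-homotopic. By the homotopy extension property, and since $F^1=T^*L$ on a collar of $K$, we can make the deformation stationary near $K$ as well.

Now apply Theorem \ref{AG} to $f^1_t$ with $A=\overline{Z\setminus Z_+}\cup(L\times\{1\})$. The singular points in $A$ are unchanged, and they already have type $A_2$ or $A_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{hopf}, the Maslov loop of the standard eversion is $\rho_v^{-n}$. Apply Theorem \ref{flex}.
\end{proof}

\section{Eversions in even dimensions}\label{even}

\subsection{The Maslov potential}
Let $f_t=(q_t,\nu_t)$ be an eversion of $L=S^n$, with $n$ arbitrary for the moment. Let $E=\nu^*TS^n$, an oriented bundle over $Z$. By \eqref{ident}, the tangent planes form a Lagrangian subbundle $P\subset E\otimes\bC$, and $\cF=E$. The corank of the front is $\dim(P\cap E)$. Since $P$ is Lagrangian, the image of $dq_t$ is the orthogonal complement of $P\cap E$ in $E$.

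At each point write $P=BE$ with $B$ unitary. The symmetric unitary operator $W=BB^T$ depends only on $P$. It has a positive orthonormal eigenbasis $e_1,\dots,e_n$ in $E$, with eigenvalues $e^{i\theta_j}$, $\theta_j\in[0,2\pi)$, and
\[
P=\operatorname{span}_\bR\{e^{i\theta_j/2}e_j\}.
\]
So the corank is the multiplicity of the eigenvalue $1$. We have $W=i$ at $t=0$ and $W=-i$ at $t=1$.

Let $\Theta:Z\to\bR$ be the continuous argument of $\det W$ which equals $n\pi/2$ at $t=0$. The \emph{Maslov potential} is the integer valued function
\[
m=\frac1{2\pi}\Big(\Theta-\sum_j\theta_j\Big).
\]
It vanishes at $t=0$. Near a point $y\in Z$ of corank $k$ there are $k$ eigenvalues close to $1$, and
\begin{equation}\label{jump}
m=m(y)-\#\{\text{those with negative imaginary part}\}.
\end{equation}

\subsection{The Maslov index of an eversion}
This is the only place in the section where embeddedness is used.

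\begin{proposition}\label{index}
For every eversion, $m=-n$ at $t=1$.
\end{proposition}

\begin{proof}
The map $(q,\nu)\mapsto(\nu,\ q-\langle q,\nu\rangle\nu,\ \langle q,\nu\rangle)$ is a contactomorphism $Y\to J^1S^n$. It takes the two ends of the eversion to the $1$-jets of the constants $\pm1$. The vertical distribution of $J^1S^n\to S^n\times\bR$ corresponds to $iE$, which meets $P$ where $W$ has the eigenvalue $-1$.

We use two standard facts.
\begin{itemize}
\item A Legendrian isotopy starting at the $1$-jet of a function on a closed manifold is generated by a smooth family $G_t(\nu,\zeta)$, $\zeta\in\bR^N$, such that $\partial_\zeta(G_t-Q)$ is bounded for a fixed nondegenerate quadratic form $Q(\zeta)$ \cite{C95,C96}.
\item Along a path of fibre critical points which are nondegenerate at both ends, the Maslov index of the tangent planes relative to the vertical distribution equals, up to sign, the change in the Morse index of $\partial^2_\zeta G_t$ \cite{V87}.
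\end{itemize}
For $t=0,1$, each function $G_t(\nu,\cdot)$ has exactly one critical point, and it is nondegenerate. By Morse theory its index is that of $Q$. Therefore, along $\{x\}\times[0,1]$, the net number of eigenvalues of $W$ passing through $-1$ is zero.

It follows that the change in $\Theta$ equals the change in the sum of the arguments taken in $(-\pi,\pi)$. So $\Theta=-n\pi/2$ at $t=1$. There every $\theta_j$ equals $3\pi/2$, and hence $m=-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Proposition \ref{index}, the singular set in $Z$ is nonempty. It is compact and disjoint from $\partial Z$. Near an $A_2$ point it is a hypersurface transverse to $\ker dq_t$, so $t$ restricts to a submersion on it. A singular point where $t$ is maximal is therefore not of type $A_2$.
\end{proof}

\subsection{Counting umbilic points}\label{counting}
Let $w$ be the section of $E$ obtained by projecting $w_0$ orthogonally. The pair $(P,w)$ is a section of the bundle over $Z$ whose fibre consists of a Lagrangian plane in $E\otimes\bC$ and a vector in $E$. The distinguished umbilic points are the points where this section meets the closed set
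\[
\cS=\{(P,w):\ \dim(P\cap E)\geq2,\ w\in P\}.
\]
The stratum of $\cS$ where $\dim(P\cap E)=k$ has codimension $k(k+1)/2+n-k$. This is $n+1$ for $k=2$ and at least $n+3$ otherwise. A distinguished umbilic point is \emph{nondegenerate} if $k=2$, $w\neq0$, and the section is transverse to this stratum. By Thom transversality applied to local generating functions, this holds at all such points for a generic eversion.

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that there are exactly $\ell\geq0$ distinguished umbilic points, all nondegenerate. We show that $\ell\geq2n$. This proves both assertions.

\emph{Step 1: two curves.} Let $\omega$ be the orthogonal projection of $w$ to $iP$, so that $\omega=0$ exactly when $w\in P$. In the bundle of pairs, $\{w\neq0,\ w\in P\}$ is a submanifold of codimension $n$, cut out transversely by $\omega$. Perturb the section $(P,w)$ to make it transverse to this submanifold, to $\{w=0\}$, and to $\{w=0,\ \dim(P\cap E)=1\}$. The perturbed section need not come from an eversion.

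These conditions already hold near $\partial Z$ and near the $\ell$ points, so we leave the section unchanged there. Since $\cS$ is closed, a small perturbation creates no new intersections with it. The boundary values of $m$ are also unchanged.

Now $\Gamma=\{w=0\}$ is a compact curve, oriented as the zero set of $w$. It meets the set of positive corank transversely, at finitely many points of corank one. We call these points \emph{crossings}. Let $\Delta$ be the closure of $\{\omega=0,\ w\neq0\}$. The corank is positive on $\Delta$, so $\Delta$ misses $\partial Z$, and it can meet $\Gamma$ only at crossings.

\emph{Step 2: orientations.} Orient $P$ by the bases whose complex determinant is a positive multiple of $e^{i\Theta/2}$, and orient $iP$ by multiplication by $i$. The basis $e_j'=e^{i\theta_j/2}e_j$ has determinant $(-1)^me^{i\Theta/2}$. For $w=\sum w_je_j$ we have
\[
\omega=-\sum_j\sin(\theta_j/2)\,w_j\,ie_j' .
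\]
As $n$ is even, the projection $E\to iP$ has sign $(-1)^m$ at points of corank zero. So the orientation of $\Gamma$ as part of the zero set of $\omega$ is $(-1)^m$ times its original orientation. Write $(-1)^m\Gamma$ for this chain. Orient $\Delta$, away from the crossings, as part of the zero set of $\omega$.

Near a crossing, let $e^{i\theta}$ be the eigenvalue close to $1$, with $\theta$ close to $0$. Split $w=(w_1,w')$ along its eigenline and the orthogonal complement. Then $(\theta,w_1,w')$ are coordinates on $Z$, and in a suitable frame $\omega=(\theta w_1,w')$. Of the four half-branches of its zero set, the two in $\Gamma$ point towards the crossing and the two in $\Delta$ point away from it, or the reverse. Hence at each crossing the coefficients of $\partial\Delta$ and $\partial((-1)^m\Gamma)$ are opposite.

\emph{Step 3: an upper bound.} Along $\Delta$ one eigenvalue of $W$ is identically $1$. By \eqref{jump}, $m$ is locally constant on $\Delta$ away from the $\ell$ distinguished points, and it changes by at most one across each of them. Evaluating $m$ on the $0$-chain $\partial\Delta$ gives
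\[
|\langle m,\partial\Delta\rangle|\leq\ell .
\]

\emph{Step 4: the exact value.} Choose $\Phi:\bZ\to\bZ$ with $\Phi(k)-\Phi(k-1)=2k(-1)^k$. Suppose that, following $\Gamma$, the potential passes from $k$ to $k-1$ at a crossing $y$. Then $m(y)=k$ by \eqref{jump}, and $y$ has coefficient $2(-1)^k$ in $\partial((-1)^m\Gamma)$. For a passage from $k-1$ to $k$, the value $m(y)$ is the same and the coefficient is opposite. In both cases, Step 2 shows that $y$ contributes
\[
\Phi(\text{value after }y)-\Phi(\text{value before }y)
\]
to $\langle m,\partial\Delta\rangle$. The sum telescopes:
\[
\langle m,\partial\Delta\rangle=\langle\Phi\circ m,\partial\Gamma\rangle .
\]

At each end of $Z$ the map $\nu$ is a diffeomorphism and $w$ is the pullback of the gradient of a height function. So the algebraic numbers of points of $\partial\Gamma$ on the two ends are $\pm\chi(S^n)=\pm2$, with opposite signs. By Proposition \ref{index},
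\[
|\langle m,\partial\Delta\rangle|=2\,|\Phi(0)-\Phi(-n)|=4\big(1-2+3-\dots+(n-1)\big)=2n .
\]
Together with Step 3 this gives $\ell\geq2n$.
\end{proof}

\subsection{Corank two suffices}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The first assertion is part of Theorem \ref{rigid}. For the second we use the equidistants of an ellipsoid.

A function $h$ on $S^n$, extended homogeneously of degree one, defines the Legendrian embedding $\nu\mapsto(\nabla h(\nu),\nu)$. The differential of its front is $\operatorname{Hess}h|_{\nu^\perp}$. Let $M$ be a positive definite matrix with simple spectrum, and put $h(\nu)=\langle M\nu,\nu\rangle^{1/2}$. Then
\[
\operatorname{Hess}h=\frac Mh-\frac{(M\nu)(M\nu)^T}{h^3}.
\]
This is a rank one perturbation of a matrix with simple spectrum, so its eigenspaces have dimension at most two. Hence the front of $h-r|\nu|$ has corank at most two for every $r\in\bR$.

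First interpolate linearly from $|\nu|$ to $h$. Next increase $r$ from $0$ until the differential of the front is negative definite. Finally interpolate linearly from $h-r|\nu|$ to $-|\nu|$. The fronts in the first and last stages are immersed, so the resulting eversion has corank at most two.
\end{proof}

\section{The Lagrangian collapse}\label{collapse}

\subsection{Forgetting the time function}
The rays of the standard eversion sweep out the Lagrangian cylinder
\[
C=\{(rx,x):\ x\in S^n,\ r\in\bR\}\subset T^*\bR^{n+1},
\]
whose projection to $\bR^{n+1}$ has corank $n$ along $r=0$. If we deform $C$ without requiring it to remain a family of fronts, the obstruction of Theorem \ref{rigid} disappears.

\begin{proposition}
For every $n$, a compactly supported Hamiltonian isotopy takes $C$ to a Lagrangian submanifold whose projection has corank at most one.
\end{proposition}

\begin{proof}
We use the $h$-principle for $\Sigma^2$-nonsingular embeddings \cite[\S1.6]{AG18}. It gives the conclusion as soon as the tangent planes of $C$ admit a compactly supported deformation to Lagrangian planes meeting the fibres in dimension at most one.

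The tangent plane at $(x,r)$ is $\bR x\oplus(r+i)x^\perp\subset\bC^{n+1}$, and the fibres are parallel to $i\bR^{n+1}$. After closing up the transverse ends, these planes form the loop
\[
\tau\mapsto e^{i\pi\tau}e^{-i\pi\tau\Pi_x}\bR^{n+1}.
\]
Performing the two factors in succession gives $e^{i\pi\tau}\bR^{n+1}$ followed by a half-turn in the direction $x$. The first of these loops is in turn homotopic to $n+1$ successive half-turns in the coordinate directions. During a single half-turn the plane meets $i\bR^{n+1}$ in dimension at most one.
\end{proof}

\subsection{Final remarks}

\begin{remark}
The three classes of deformations thus behave differently. Umbilic points are forced for equidistants of convex hypersurfaces when $n\neq1,3,7$. They are forced for eversions exactly when $n$ is even. They are never forced for Hamiltonian deformations of the collapse.
\end{remark}

\begin{remark}
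The bound in Theorem \ref{rigid} is attained for $n=2$ by a triaxial ellipsoid. We do not know whether it is attained for larger even $n$.
\end{remark}

\end{document}
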